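\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\rI}{\overline{\mathcal I}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Spec}{\operatorname{Spec}}
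\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[The WDVV equation for stacks]{A short proof of the WDVV equation\\ for Deligne--Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantum product of an orbifold was defined by Chen and Ruan \cite{CR} in symplectic geometry, and by Abramovich, Graber and Vistoli \cite{AGV02,AGV} in algebraic geometry. It is associative because of the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equation, which is the main theorem of \cite{AGV} (Theorem 6.2.1 there). The aim of this paper is to give a shorter proof of that theorem, in the same generality: in rational Chow groups, over any field of characteristic $0$, and for any smooth proper Deligne--Mumford stack $\cX$ with projective coarse moduli space.

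\subsection{The known argument}
The plan of the proof goes back to \cite{KM} and \cite{Behrend}, and we keep it. The cross-ratio of four markings sends the stack $\cK$ of twisted stable maps of genus $0$ to $\mathbb P^1$. Over a boundary point the curves break in two, and one has to show that the maps and the virtual class break accordingly.

In \cite{AGV} this takes three pieces of work; see also the lectures \cite{Lectures}. To glue maps, pushouts of algebraic stacks along closed substacks are constructed (Appendix A there), and are applied over a stack of isomorphisms of gerbes (Section 5.1). To split the virtual class, one invokes the functoriality theorem of \cite{BF}, which requires the obstruction theories to be compatible with the cotangent complexes (Section 5.3). Finally, the multiplicities of the boundary are traced through a diagram of Artin stacks (Section 6.2), using the intersection theory of \cite{Kresch}. None of these tools is used below.

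\subsection{Gluing - algebras in place of pushouts}
Let $\cC\to\cX$ be a twisted stable map with coarse curve $C$. The morphism $\cC\to C\times\cX$ is \emph{finite}. So the twisted curve and the map are both encoded in one sheaf of algebras on $C\times\cX$. To glue two maps we glue their coarse curves, which are schemes, and take
$$\Spec\,(\cA_1\times_{\cA_0}\cA_2).$$
This produces the curve and the map together, and the universal property to be checked is that of a fibered product of rings. See Proposition \ref{Prop:gluing}.

\subsection{Virtual classes - Chern classes in place of compatibility}
The morphism from an obstruction theory to the cotangent complex is delicate to construct and to compare. A detailed account for twisted curves is in \cite{Webb}; for varieties, one way to make the comparisons formal is to pass to derived stacks, as in \cite{MR}. Here we use only that this morphism exists. Proposition \ref{Prop:gysin} says that a Gysin map carries one virtual class to another as soon as the two \emph{complexes} differ by the conormal bundle. The splitting of the virtual class then follows from the normalization sequence of a nodal curve.

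What remains is a linear equivalence of Cartier divisors. It gives the WDVV equation, which is Theorem \ref{Thm:WDVV}.

\subsection{Prerequisites}
We take for granted the moduli stacks and virtual classes which appear in the statement of the theorem, and Olsson's local description of the stack of twisted curves. These are recalled in Section \ref{Sec:twisted}. Beyond them and ordinary intersection theory, we quote the formulas for products and base change in \cite{BF}, and Costello's \'etale stack of labelled curves. The results of \cite{AGV} on tangent bundles, gluing and the boundary are not assumed; we prove what we need of them.

\subsection{Acknowledgements}
Several ideas are borrowed. That a virtual class depends only on the K-theory class of the obstruction theory is due to Siebert \cite{Siebert}. Kuhn, Liu and Thimm \cite[Section 2.5]{KLT} combine the K-theoretic form of this fact with the affine bundle of Jouanolou \cite{Jouanolou}; theirs is the closest argument we know to that of Proposition \ref{Prop:gysin}. Independence of the morphism to the cotangent complex is used in a degeneration formula for sheaves in \cite[Section 4.2]{Kuhn}, and the enlargement of the base of an obstruction theory by a smooth factor comes from \cite{KKP}. Gluing affine schemes by a fibered product of rings is classical, see \cite{Ferrand}. Labelled curves were introduced in \cite{Costello}, and serve to separate boundary divisors in \cite{Framework} as they do here. The contribution of this paper is the gluing over $C\times\cX$, and the use of Proposition \ref{Prop:gysin} to split the virtual class.

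\section{Virtual classes and Gysin maps}\label{Sec:virtual}

\subsection{Obstruction theories}\label{Sec:obstruction}
All stacks are locally of finite type over a field $k$ of characteristic $0$. Chow groups have rational coefficients, and are taken only of Deligne--Mumford stacks of finite type, as in \cite{Vistoli}. Dimensions and ranks are read one connected component at a time.

Let $M$ be a Deligne--Mumford stack of finite type, with a morphism to a smooth algebraic stack $\fB$. By an \emph{obstruction theory} for $M\to\fB$ we mean a complex of vector bundles $E=[E^{-1}\to E^0]$, with a morphism $E\to\bL_{M/\fB}$ in the derived category which is bijective on $H^0$ and surjective on $H^{-1}$. Write $E_0\to E_1$ for the dual complex. By \cite[Section 7]{BF}, the intrinsic normal cone $\fC_{M/\fB}$ is then a closed substack of $[E_1/E_0]$. Its inverse image in $E_1$ is a cone $C(E)$, and the virtual class is
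$$[M,E]=0_{E_1}^!\,[C(E)]\ \in\ A_{\dim\fB+\rk E}(M).$$

We use three properties of this class.
\begin{enumerate}
\item[(V1)] Composing with an \'etale morphism $\fB\to\fB'$ of Deligne--Mumford type changes neither the cotangent complex nor the cone, and so does not change $[M,E]$.
\item[(V2)] For a product of two morphisms, $[M\times M',E\boxplus E']=[M,E]\times[M',E']$; see \cite[Proposition 5.7 and Section 7]{BF}.
\item[(V3)] Let $v:\fB'\to\fB$ be a representable unramified morphism of smooth stacks, and let $M'=M\times_{\fB}\fB'$. Then $E|_{M'}$ is an obstruction theory for $M'\to\fB'$, and $v^![M,E]=[M',E|_{M'}]$; see \cite[Proposition 7.2]{BF}.
\end{enumerate}

\subsection{Siebert's formula}
The following is proved for schemes in \cite[Section 4]{Siebert}. We include the argument in our setting.

\begin{lemma}\label{Lem:siebert}
If two obstruction theories $E,E'$ for $M\to\fB$ have the same class in the Grothendieck group of vector bundles, then $[M,E]=[M,E']$.
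\end{lemma}

\begin{proof}
Put $C=C(E)$ and $C'=C(E')$. By \cite[Example 4.1.8]{Fulton}, $[M,E]$ is the part of dimension $\dim\fB+\rk E$ of
$$c(E_1)\cap s(C)\ =\ c(E_1-E_0)\cap\bigl(c(E_0)\cap s(C)\bigr).$$
The stack $C''=C\times_{\fC_{M/\fB}}C'$ is an $E_0'$-torsor over $C$ and an $E_0$-torsor over $C'$, compatibly with scalar multiplication. Over an affine chart of $M$ both torsors have $\mathbb G_m$-equivariant sections. So $C''$ is a cone, and
$$0\to E_0'\to C''\to C\to0,\qquad 0\to E_0\to C''\to C'\to 0$$
are exact sequences of cones. By \cite[Example 4.1.6]{Fulton},
$$c(E_0)\cap s(C)=c(E_0)c(E_0')\cap s(C'')=c(E_0')\cap s(C'),$$
and the lemma follows.
\end{proof}

\subsection{Gysin pullback of a virtual class}
Consider a finite unramified morphism $i:Y'\to Y$ of smooth Deligne--Mumford stacks, with normal bundle $N$. Given a morphism $M\to Y$, put $Z=M\times_YY'$.

\begin{proposition}\label{Prop:gysin}
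Assume that $M$ is proper, with projective coarse moduli space. Let $E$ be an obstruction theory for $M\to\fB$, and $F$ one for the composite $Z\to\fB$. If there is a distinguished triangle
$$N^\vee|_Z\longrightarrow E|_Z\longrightarrow F\longrightarrow N^\vee|_Z[1],$$
then $i^![M,E]=[Z,F]$.
\end{proposition}

No relation is required between this triangle and the cotangent complexes.

\begin{proof}
{\sc Step 1: an affine bundle.} Embed the coarse space of $M$ in a projective space $P$. Let $J\subset P\times P^\vee$ be the complement of the incidence divisor; it is affine. Put $M_J=M\times_PJ$ and $Z_J=Z\times_PJ$, and denote by $h$ their projections to $M$ and $Z$. Each is the complement of a hyperplane subbundle in a projective bundle, so $h^*$ is injective on Chow groups by the projective bundle formula.

The coarse spaces of $M_J$ and $Z_J$ are finite over $J$, hence affine. In characteristic $0$ this implies that quasi-coherent sheaves on $M_J$ and $Z_J$ have no higher cohomology. So on either stack
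\begin{equation}\label{Eq:projective}
\Hom(V,G)=\Hom(V,H^0(G))
\end{equation}
for a vector bundle $V$ and a complex $G$ with quasi-coherent cohomology.

{\sc Step 2: moving $Y$ into the base.} Let $T$ be the pullback of $T_{Y\times P}$ to $M_J$. The morphism $M_J\to\fB\times Y\times J$ is a flat base change of $M\to\fB\times Y\times P$, so there is a distinguished triangle
$$T^\vee\longrightarrow h^*\bL_{M/\fB}\longrightarrow\bL_{M_J/\fB\times Y\times J}\longrightarrow T^\vee[1].$$
By \eqref{Eq:projective} its first arrow lifts to a map of complexes $T^\vee\to h^*E$. Let $\widetilde E$ be the mapping cone of this lift; its dual is $h^*E_0\to h^*E_1\oplus T$. Choose any arrow $\widetilde E\to\bL_{M_J/\fB\times Y\times J}$ completing a morphism of triangles. By the five lemma it is an obstruction theory. We claim that
\begin{equation}\label{Eq:enlarge}
[M_J,\widetilde E]=h^*[M,E].
\end{equation}

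The morphism of triangles gives a commutative square
$$\begin{array}{ccc}
\fC_{M_J/\fB\times Y\times J}&\hookrightarrow&[(h^*E_1\oplus T)/h^*E_0]\\
\downarrow&&\downarrow\\
h^*\fC_{M/\fB}&\hookrightarrow&[h^*E_1/h^*E_0].
\end{array}$$
The right arrow is a $T$-torsor. So is the left one: if a chart $U$ of $M$ is embedded in a scheme $V$ smooth over $\fB\times Y\times P$, then over $U$ it is the pullback by $h$ of
$$[C_{U/V}/T_{V/\fB\times Y\times P}]\longrightarrow[C_{U/V}/T_{V/\fB}].$$
A closed embedding of affine space bundles of equal rank is an isomorphism, so the square is cartesian. Thus $C(\widetilde E)=h^*C(E)\oplus T$, which gives \eqref{Eq:enlarge}.

{\sc Step 3: comparison.} Step 2, applied to $Z\to Y'$ and $F$, gives an obstruction theory $\widetilde F$ for $Z_J\to\fB\times Y'\times J$. By (V3), $\widetilde E|_{Z_J}$ is another. On $Z_J$ the arrow $N^\vee\to E$ is a map of complexes, by \eqref{Eq:projective}, and $F$ is homotopy equivalent to its cone. Hence in the Grothendieck group of $Z_J$
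$$\widetilde F=E-N^\vee-\Omega_{Y'}-\Omega_P=E-\Omega_Y-\Omega_P=\widetilde E.$$
Using in turn \eqref{Eq:enlarge}, (V3), Lemma \ref{Lem:siebert}, and \eqref{Eq:enlarge} for $Z$, we find
$$h^*i^![M,E]=i^![M_J,\widetilde E]=[Z_J,\widetilde E|_{Z_J}]=[Z_J,\widetilde F]=h^*[Z,F].$$
Since $h^*$ is injective, we are done.
\end{proof}

\section{Twisted curves, gerbes and stable maps}\label{Sec:twisted}

From now on $\cX$ is a smooth proper Deligne--Mumford stack with projective coarse moduli space $X$; properness and projectivity are the hypotheses under which twisted stable maps are constructed in \cite{AV}. All curves have genus $0$, and base schemes $S$ are of finite type over $k$.

\subsection{Charts for twisted curves}\label{Sec:charts}
A twisted curve over an algebraically closed field is a proper connected nodal Deligne--Mumford curve, which is a scheme away from its markings and nodes. At a marking it has the local form $[\mathbb A^1/\bmu_r]$. At a node it has the local form $[\{xy=0\}/\bmu_r]$, with weights $1$ and $-1$. A twisted curve over $S$ is a flat proper stack with such geometric fibers, the markings being disjoint closed substacks which are \'etale gerbes over $S$; see \cite[Section 4.1]{AGV} and \cite[Section 2]{AOV}. A marking of index $r$ is banded by $\bmu_r$ through the action on its normal line.

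We use the following result of \cite{Olsson}. Twisted curves with a given set of markings form a smooth algebraic stack $\fM$. A curve with nodes of indices $r_1,\dots,r_s$ lies in a smooth chart $U\to\fM$ with functions $t_1,\dots,t_s$, forming part of a system of coordinates, such that near the $j$-th node the family is \'etale locally
$$[\{xy=t_j\}/\bmu_{r_j}].$$
The coarse curve is then $uv=t_j^{r_j}$, where $u=x^{r_j}$ and $v=y^{r_j}$. We always shrink $U$ so that the family has no other nodes.

\subsection{The stack of gerbes and its tangent bundle}
We write $\rI$ for the rigidified cyclotomic inertia stack $\rI_{\bmu}(\cX)$, the smooth proper Deligne--Mumford stack on which Gromov--Witten classes are defined \cite[Section 3]{AGV}. An object over $S$ is a gerbe $\varpi:\Sigma\to S$, banded by some $\bmu_r$, with a representable morphism $f:\Sigma\to\cX$. The index $r$ is a locally constant function on $\rI$, and inverting the band is an involution $\iota$ of $\rI$. As $\rI$ is smooth, we identify $A^*(\rI)$ with $A_*(\rI)$.

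\begin{lemma}\label{Lem:tangent}
For such an object, the pullback of $T_{\rI}$ to $S$ is naturally isomorphic to $\varpi_*f^*T_{\cX}$.
\end{lemma}

\begin{proof}
A section of the pullback is an extension of $(\Sigma,f)$ to $S[\epsilon]$. Since $\Sigma$ is \'etale over $S$, the banded gerbe extends uniquely, to $\Sigma[\epsilon]$. The extensions of $f$ to $\Sigma[\epsilon]$ are all representable, and they are the sections of $f^*T_{\cX}$. This identification is linear and commutes with base change.
\end{proof}

\subsection{Stable maps and their virtual class}\label{Sec:maps}
A twisted stable map is a representable morphism from a twisted curve to $\cX$ whose coarse map is stable. Those with markings indexed by a set $\Lambda$, and with curve class $\beta$ on $X$, form a proper Deligne--Mumford stack $\cK=\cK_{0,\Lambda}(\cX,\beta)$ with projective coarse moduli space \cite[Theorem 1.4.1]{AV}. Of curve classes we use only that they are locally constant in families and additive over components. Restricting a map to a marking $j$ defines $e_j:\cK\to\rI$, and we put $\check e_j=\iota\circ e_j$.

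Let $\pi:\cC\to\cK$ and $f:\cC\to\cX$ be the universal curve and map. The class $[\cK]^\vir$ is by definition $[\cK,E]$, for an obstruction theory
$$E=(\bR\pi_*f^*T_{\cX})^\vee\longrightarrow\bL_{\cK/\fM};$$
see \cite[Section 4.5]{AGV} or \cite{Webb}.

The argument of \cite{Behrend} shows that $E$ is globally a complex of two vector bundles, as Section \ref{Sec:obstruction} demands. Indeed, the direct image $\cF$ of $f^*T_{\cX}$ on the coarse curve $p:C\to\cK$ is flat over $\cK$, and $E^\vee=\bR p_*\cF$. For a sufficiently relatively ample line bundle $\cL$, the vector bundle $\cP=p^*p_*(\cF\otimes\cL)\otimes\cL^{-1}$ surjects onto $\cF$, with a kernel $\cP'$ which is flat over $\cK$. Neither $\cP$ nor $\cP'$ has sections on any fiber, so $E^\vee$ is the complex of vector bundles $R^1p_*\cP'\to R^1p_*\cP$.

\section{The boundary}\label{Sec:boundary}

We fix the set of markings $\{1,\dots,n\}\sqcup\{a,b,c,d\}$ and a class $\beta$, and keep the letters $\fM$ and $\cK$ for the corresponding stacks. A node is called \emph{separating} if it has $a,b$ on one side and $c,d$ on the other. Given a partition $A\sqcup B=\{1,\dots,n\}$ and a decomposition $\beta=\beta_1+\beta_2$, we write
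$$\cK_1=\cK_{0,A\sqcup\{a,b,\bullet\}}(\cX,\beta_1),\qquad
\cK_2=\cK_{0,B\sqcup\{c,d,\bullet\}}(\cX,\beta_2),$$
and $\fM_1,\fM_2$ for the stacks of twisted curves with these markings.

\subsection{Split curves}

\begin{definition}
A \emph{split curve} over $S$ is a proper Deligne--Mumford stack $\cC\to S$, given as the scheme-theoretic union of closed substacks $\cC_1$ and $\cC_2$, such that, locally on $S$,
\begin{enumerate}
\item $\cC_1$ and $\cC_2$ are objects of $\fM_1$ and $\fM_2$, for some partition $A\sqcup B$;
\item the scheme-theoretic intersection $\Sigma=\cC_1\cap\cC_2$ is the marking $\bullet$ of both;
\item the two resulting bands of $\Sigma$ are inverse to each other.
\end{enumerate}
We denote the stack of split curves by $\fD$, and the index of $\Sigma$ by $r$.
\end{definition}

A split curve has an exact sequence
\begin{equation}\label{Eq:normalization}
0\longrightarrow\cO_{\cC}\longrightarrow\cO_{\cC_1}\oplus\cO_{\cC_2}\longrightarrow\cO_\Sigma\longrightarrow0.
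\end{equation}
The last two terms are flat over $S$. So $\cC$ is flat, and the sequence stays exact after base change. On the fiber over an algebraically closed field $K$, the complete local ring at $\Sigma$ is $K[[x]]\times_KK[[y]]=K[[x,y]]/(xy)$, and the weights are opposite by (3). Hence $\cC$ is a twisted curve. Direct image to the coarse space is exact, so \eqref{Eq:normalization} also shows that the coarse curve of $\cC$ is obtained by joining those of $\cC_1$ and $\cC_2$ along the sections $\bullet$. We get morphisms
$$\fM\ \xleftarrow{\ \ g\ \ }\ \fD\ \xrightarrow{\ \mathrm{cut}\ }\ \coprod_{A\sqcup B}\fM_1\times\fM_2.$$

\begin{lemma}\label{Lem:split}\hfill
\begin{enumerate}
\item Over a sufficiently small chart $U$ as in Section \ref{Sec:charts}, the stack $\fD\times_{\fM}U$ is the disjoint union of the hypersurfaces $\{t_j=0\}$ belonging to the separating nodes. In particular $\fD$ is a smooth algebraic stack, and $g$ is finite and unramified.
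\item The morphism $\mathrm{cut}$ is \'etale and of Deligne--Mumford type.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The singular locus of the family over $U$, defined by the first Fitting ideal of the relative differentials, is given locally by $x=y=0$. It is a disjoint union of \'etale gerbes $\Theta_j$ over the hypersurfaces $\{t_j=0\}$.

Suppose that the pullback of the family to a connected $S$ is split. By \eqref{Eq:normalization}, the ideal of $\Sigma$ in $\cC$ is the direct sum of its ideals in $\cC_1$ and $\cC_2$. So $\Omega_{\cC/S}|_\Sigma$ is locally free of rank $2$, and $\Sigma$ lies in the singular locus. Thus $S\to U$ factors through $\{t_j=0\}$ for a separating node $j$, and $\Sigma$ is the pullback of $\Theta_j$.

Conversely, let $S$ map to such a hypersurface, and pull apart the branches $x=0$ and $y=0$ along $\Theta_j$. As the genus is $0$, each geometric fiber falls into two connected components, containing $a,b$ and $c,d$ respectively. This gives a splitting. It is the only one with this $\Sigma$: the open substack $\cC_i\smallsetminus\Sigma$ of $\cC$ is determined fiber by fiber, and $\cC_i$ is its scheme-theoretic closure.

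(2) Take a split curve over $S$, a square-zero extension $S\subset S'$, and extensions $\cC_i'$ of the marked curves $\cC_i$ to $S'$. Their markings $\bullet$ are \'etale over $S'$, so the given identification of these over $S$ extends uniquely; call the result $\Sigma'$. Thickening does not change the \'etale site. By \eqref{Eq:normalization}, a split extension of $\cC$ with pieces $\cC_i'$ must have structure sheaf $\cO_{\cC_1'}\times_{\cO_{\Sigma'}}\cO_{\cC_2'}$. This sheaf is a square-zero extension of $\cO_{\cC}$ by a coherent ideal, so it does define a split curve over $S'$. Liftings therefore exist, and are unique up to a unique isomorphism.
\end{proof}

\subsection{Split maps}
Let $\cD=\cK\times_{\fM}\fD$ be the stack of twisted stable maps with split source, and $l:\cD\to\cK$ its projection, which is finite. A map from a split curve is representable, or stable, exactly when its restrictions to the marked curves $\cC_1$ and $\cC_2$ are.

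\begin{proposition}\label{Prop:gluing}
Restriction to $\cC_1$ and $\cC_2$ is an isomorphism
$$\cD\ \xrightarrow{\ \sim\ }\ \coprod_{\substack{A\sqcup B=\{1,\dots,n\}\\ \beta_1+\beta_2=\beta}}\cK_1\times_{\rI}\cK_2,$$
where $\cK_1$ maps to $\rI$ by $\check e_\bullet$, and $\cK_2$ by $e_\bullet$.
\end{proposition}

\begin{proof}
An object of $\cK_1\times_{\rI}\cK_2$ over $S$ consists of twisted stable maps $\cC_i\to\cX$, and an identification of their markings $\bullet$ over $S\times\cX$ which inverts the band. Call the common gerbe $\Sigma$. Join the two coarse curves along their sections $\bullet$ to form a nodal curve $C$, and put $W=C\times\cX$.

The morphisms $\cC_i\to W$ are representable, proper and quasi-finite, hence finite. Stacks finite over $W$ are the spectra of coherent $\cO_W$-algebras, and this is an anti-equivalence of categories. So the diagram $\cC_1\supset\Sigma\subset\cC_2$ over $W$ corresponds to a pair of surjections of algebras $\cA_1\to\cA_0\leftarrow\cA_2$. Put
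$$\cC=\Spec_W(\cA_1\times_{\cA_0}\cA_2).$$
This stack is finite over $W$, hence proper over $S$. It is the scheme-theoretic union of $\cC_1$ and $\cC_2$, which meet in $\Sigma$. So it is a split curve, and $\cC\to W\to\cX$ is an object of $\cD$ restricting to the given one.

Conversely, any object of $\cD$ with this restriction has coarse curve $C$, so it is finite over $W$, and by \eqref{Eq:normalization} its algebra is $\cA_1\times_{\cA_0}\cA_2$. An isomorphism between the restrictions of two objects identifies the two stacks $W$ and the two diagrams of algebras. It therefore extends uniquely to the fibered products, and restriction is fully faithful.
\end{proof}

\subsection{The virtual class of the boundary}
Let $\Delta:\rI\to\rI\times\rI$ be the diagonal. It is finite and unramified, with normal bundle $T_{\rI}$.

\begin{proposition}\label{Prop:splitting}
The restriction of $g^![\cK]^\vir$ to $\cK_1\times_{\rI}\cK_2$ is
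$$\Delta^!\bigl([\cK_1]^\vir\times[\cK_2]^\vir\bigr).$$
\end{proposition}

\begin{proof}
Put $M=\cK_1\times\cK_2$, $Z=\cK_1\times_{\rI}\cK_2$ and $\fB=\fM_1\times\fM_2$. Let $E$ be the sum of the obstruction theories of $\cK_1$ and $\cK_2$, so that $[M,E]=[\cK_1]^\vir\times[\cK_2]^\vir$ by (V2). Let $F$ be the pullback to $Z$ of the obstruction theory of $\cK$. By (V3) it is an obstruction theory for $Z\to\fD$, and $[Z,F]$ is the restriction of $g^![\cK]^\vir$. By Lemma \ref{Lem:split}(2) and (V1), we may regard it as an obstruction theory for $Z\to\fB$.

Tensor the sequence \eqref{Eq:normalization} of the universal split curve over $Z$ with $f^*T_{\cX}$, and push it forward to $Z$. Direct image along $\Sigma\to Z$ is exact, so Lemma \ref{Lem:tangent} gives a distinguished triangle
$$F^\vee\longrightarrow E^\vee|_Z\longrightarrow T_{\rI}|_Z\longrightarrow F^\vee[1].$$
Dualize it, and apply Proposition \ref{Prop:gysin} with $i=\Delta$.
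\end{proof}

\section{Relations among Gromov--Witten classes}

\subsection{The classes}
We follow \cite[Section 6.1]{AGV}.

\begin{definition}
For $\gamma_1,\dots,\gamma_m\in A^*(\rI)$, the Gromov--Witten class of genus $0$ and class $\beta$ is
$$\langle\gamma_1,\dots,\gamma_m,*\rangle_\beta\ =\ r\cdot\check e_{m+1\,*}\Bigl(\prod_{j=1}^me_j^*\gamma_j\cap[\cK_{0,m+1}(\cX,\beta)]^\vir\Bigr)\ \in\ A^*(\rI).$$
\end{definition}

It is symmetric in the $\gamma_j$, since relabelling the markings preserves the virtual class. Given classes $\delta_1,\dots,\delta_n$ and $A\subset\{1,\dots,n\}$, the symbol $\delta_A$ stands for the list of the $\delta_j$ with $j\in A$.

\subsection{The WDVV equation}

\begin{theorem}\label{Thm:WDVV}
For every curve class $\beta$ and all $\gamma_1,\gamma_2,\gamma_3,\delta_1,\dots,\delta_n\in A^*(\rI)$,
\begin{multline*}
\sum_{\beta_1+\beta_2=\beta}\ \sum_{A\sqcup B=\{1,\dots,n\}}
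\bigl\langle\langle\gamma_1,\gamma_2,\delta_A,*\rangle_{\beta_1},\gamma_3,\delta_B,*\bigr\rangle_{\beta_2}\\
=\sum_{\beta_1+\beta_2=\beta}\ \sum_{A\sqcup B=\{1,\dots,n\}}
\bigl\langle\langle\gamma_1,\gamma_3,\delta_A,*\rangle_{\beta_1},\gamma_2,\delta_B,*\bigr\rangle_{\beta_2}.
\end{multline*}
\end{theorem}

Let $\st:\fM\to\overline{\mathcal M}_{0,4}\simeq\mathbb P^1$ send a twisted curve to the stabilization of its coarse curve, marked by $a,b,c,d$ only. Let $\lambda\in A^1(\cK)$ be the pullback of $c_1(\cO_{\mathbb P^1}(1))$. We deduce the theorem from an identity in $A_*(\cK)$.

\begin{proposition}\label{Prop:divisor}
$\lambda\cap[\cK]^\vir=l_*\bigl(r\cdot g^![\cK]^\vir\bigr)$.
\end{proposition}

\begin{proof}
Let $0\in\mathbb P^1$ be the boundary point $(ab\,|\,cd)$. Its inverse image consists of the curves with a separating node. On the smooth stack of untwisted prestable curves this divisor is reduced. Indeed, a general point of any of its components is a curve with one node. Such a curve is the fiber at $z=0$ of the family $uv=z$ in $\mathbb P^1\times\mathbb P^1$, with $a,b$ at $u=\infty,1$, with $c,d$ at $v=1,\infty$, and with $u$ or $v$ constant along each other marking. The four points have $u=\infty,1,z,0$, so their cross-ratio is $z$, which vanishes to order one. The coarse curve over a chart $U$ of $\fM$ has nodes $uv=t_j^{r_j}$, and therefore
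\begin{equation}\label{Eq:local}
\st^*(0)|_U=\sum_{j\text{ separating}}r_j\,\{t_j=0\}.
\end{equation}

To tell these branches apart globally, we record degrees. Fix an ample line bundle $H$ on $X$. Let $\fL$ be the stack of twisted curves whose components carry non-negative integer labels with sum $H\cdot\beta$, such that a component labelled $0$ has at least three special points; labels add when a node is smoothed. The morphism $\fL\to\fM$ is representable and \'etale, being a base change of its untwisted analogue \cite[Section 2]{Costello}. The degrees of $H$ lift $\cK\to\fM$ to $\fL$.

Define the \emph{type} $\sigma$ of a separating node to consist of its index $r_\sigma$, and of the set of markings and the total label on the side of $a,b$. A labelled curve has at most one node of each type. For if there were two, the part between them would be a tree of $m\geq1$ unmarked components labelled $0$, attached to the rest at two points. These components would have $2(m-1)+2<3m$ special points in all.

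The type is locally constant on $\fD\times_{\fM}\fL$, and decomposes it into pieces $\fD_\sigma$. By Lemma \ref{Lem:split}(1) and the uniqueness just proved, each $\fD_\sigma\to\fL$ is the embedding of a Cartier divisor. Equation \eqref{Eq:local} now says that
$$\st^*\cO(1)\simeq\bigotimes_\sigma\cO(\fD_\sigma)^{\otimes r_\sigma}$$
on $\fL$, with finitely many nontrivial factors near the image of $\cK$. The class $c_1(\cO(\fD_\sigma))\cap[\cK]^\vir$ is the direct image of the Gysin pullback of $[\cK]^\vir$ along $\fD_\sigma\to\fL$. Since $\fL\to\fM$ is \'etale, this pullback is the part of $g^![\cK]^\vir$ of type $\sigma$. Multiply by $r_\sigma$ and sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:WDVV}]
Consider the class
$$\Phi=r\cdot\check e_{d\,*}\Bigl(e_a^*\gamma_1\cdot e_b^*\gamma_2\cdot e_c^*\gamma_3\cdot\prod_{j=1}^ne_j^*\delta_j\cdot\lambda\cap[\cK]^\vir\Bigr).$$
Exchanging the markings $b$ and $c$ preserves $[\cK]^\vir$. It also preserves $\lambda$, because it acts on $\overline{\mathcal M}_{0,4}$ by an automorphism. So $\Phi$ is symmetric in $\gamma_2$ and $\gamma_3$, and it suffices to show that it equals the left hand side of the theorem.

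Given $A,B,\beta_1,\beta_2$, let $p_2:\cK_1\times_{\rI}\cK_2\to\cK_2$ be the projection, and put
$$\xi_1=e_a^*\gamma_1\cdot e_b^*\gamma_2\cdot\prod_{j\in A}e_j^*\delta_j\cap[\cK_1]^\vir,\qquad
\xi_2=e_c^*\gamma_3\cdot\prod_{j\in B}e_j^*\delta_j\cap[\cK_2]^\vir.$$
The index of the node is the pullback of $r$ by $\check e_\bullet:\cK_1\to\rI$. Hence Propositions \ref{Prop:divisor}, \ref{Prop:gluing} and \ref{Prop:splitting}, with the projection formula, give
$$\Phi=\sum_{A,B,\beta_1,\beta_2}r\cdot\check e_{d\,*}\,p_{2\,*}\,\Delta^!\bigl((\check e_\bullet^*r\cdot\xi_1)\times\xi_2\bigr).$$
Write $\theta=\langle\gamma_1,\gamma_2,\delta_A,*\rangle_{\beta_1}$, so that $\check e_{\bullet\,*}(\check e_\bullet^*r\cdot\xi_1)=\theta\cap[\rI]$. The map $\Delta^!$ commutes with direct image along $\check e_\bullet\times\mathrm{id}:\cK_1\times\cK_2\to\rI\times\cK_2$, and with the action of $\theta$. Moreover $\Delta^!([\rI]\times\xi_2)=\xi_2$. Thus
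$$p_{2\,*}\,\Delta^!\bigl((\check e_\bullet^*r\cdot\xi_1)\times\xi_2\bigr)
=\Delta^!\bigl((\theta\cap[\rI])\times\xi_2\bigr)=e_\bullet^*\theta\cap\xi_2.$$
The corresponding term of $\Phi$ is therefore
$$r\cdot\check e_{d\,*}(e_\bullet^*\theta\cap\xi_2)=\langle\theta,\gamma_3,\delta_B,*\rangle_{\beta_2},$$
which is the term indexed by $A,B,\beta_1,\beta_2$ on the left hand side of the theorem.
\end{proof}

\end{document}
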